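\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Fragmentation and freezing in a minimal model of driven tilted
bosons: Exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the fragmentation problem for the constrained three-spin chain
that appears in the Floquet Hamiltonian of tilted bosons. On a ring of
$L$ sites, we classify all fragments in the Fock basis, count them, and
give the dimension of each. The largest has dimension of order
$L^{-1/2}(2+\sqrt3)^{L/3}$, which proves that the fragmentation is
strong. We then show that, at every drive frequency, at least a fraction
$77/192$ of the dipole-number autocorrelation of a long chain survives
in the infinite-time average. We also show that the entanglement
generated from any Fock state stays below the thermal value by an amount
linear in $L$. Finally, we enlarge the exactly frozen subspace from the
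$1.451^L$ bubble states to $1.472^L$ states. At the freezing
frequencies, and for large or generic drive amplitude, we prove that the
bubble states are the only Fock states that freeze.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

A Mott insulator of bosons in a resonantly tilted lattice is described
by dipoles that cannot occupy neighboring links \cite{ssg,simon}. The
same constraint governs blockaded Rydberg chains \cite{bernien}. When
the tilt is driven periodically, the Floquet Hamiltonian acquires a
three-spin term $H_{\rm fr}$ at third order \cite{msss}. Mukherjee,
Banerjee, Sengupta and Sen \cite{mbss} proposed this term as a minimal
model of Hilbert space fragmentation (HSF) \cite{sala,khemani,mm}. Their
findings form the concluding part of the review in
Ref.~\onlinecite{review}.

These works identify ``bubble'' fragments, in which the chain reduces to
independent two-level systems, and show that a staggered drive freezes
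the bubble states exactly at special frequencies. They also construct
dispersing and flat-band eigenstates. The bubble states, however, are an
exponentially small part of the Hilbert space, whose dimension grows as
$\varphi^L$ with $\varphi=(1+\sqrt5)/2$. To our knowledge, the large
fragments have been accessed only by exact diagonalization. No label,
count or size formula has been available for them, and it was not known
which other Fock states freeze.

Here we treat the whole Hilbert space and obtain the following results.
\begin{enumerate}
\item All fragments are classified, and their number and dimensions are
given exactly [Eqs.~\ref{number}, \ref{dim} and \ref{neel}]. Their
number grows as $1.3247^L$ and the largest dimension as
$L^{-1/2}\,1.5511^L$.
\item For any periodic drive, the time-averaged autocorrelation of the
dipole number is at least $77/192$ as $L\to\infty$ [Eq.~\ref{mazur}].
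\item Every state in every fragment has half-chain entropy at most
$0.2323L+O(\ln L)$ [Eq.~\ref{ent}]. The thermal value is $0.2406L$.
\item An exponentially larger space than the bubble sector freezes
exactly [Eq.~\ref{kappa}]. At the freezing frequencies, and above an
amplitude that does not depend on $L$, no Fock state outside the bubble
sector freezes.
\end{enumerate}

Our tools come from work on unconstrained chains. Without the blockade,
reversing every second spin turns the three-spin flip into trimer
deposition and evaporation. The sectors of that process are labeled by
the irreducible strings of Dhar and Barma \cite{db,md}, and the label
used below is a version of their string. Counting sectors by walks on a
tree is known from the pair-flip model \cite{md,caha,hart}, for which
Hart obtained exact Mazur bounds \cite{hart}. The memory carried by such
strings is discussed in Ref.~\onlinecite{sliom}. The closest recent work
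is that of Aditya, Dhar and Sen \cite{ads}, who classified the fragments
of an open chain with the move $010\leftrightarrow111$ by sliding a
neutral block through the string; we use the same device. Triplet flips
are also studied in Ref.~\onlinecite{zyc}. These results do not
determine the fragments of $H_{\rm fr}$, since the blockade removes both
states and the paths between them.

The model is defined in Sec.~\ref{sec:model}, and its fragments are
worked out in Sec.~\ref{sec:hsf}. Section \ref{sec:dyn} deals with the
driven chain, and Sec.~\ref{sec:disc} with the scope of the results.

\section{Model}
\label{sec:model}

We take a ring with an even number $L\ge6$ of sites and dipole
occupations $\hat n_j=0,1$ obeying $\hat n_j\hat n_{j+1}=0$. With
$\hbar=1$, the Hamiltonian of Refs.~\onlinecite{mbss,review} is
\begin{equation}
H(t)=H_{\rm fr}+3\Delta(t)Z,\qquad
H_{\rm fr}=\sum_x(c_x+a_x),\qquad
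Z=\frac13\sum_j(-1)^j\hat n_j ,
\label{ham}
\end{equation}
where $c_x=a_x^\dagger=|00100\rangle\langle01010|$ acts on the sites
$x,\dots,x+4$. A fragment is the span of a maximal set of Fock states
connected by these moves. All results before Sec.~\ref{sec:freeze}
remain true if the moves have arbitrary nonzero amplitudes and arbitrary
diagonal terms are added.

We regard a Fock state as an $L$-periodic configuration on the line. The
bond $x$, which joins the sites $x$ and $x+1$, is a {\it wall} if both
sites are empty. The remaining bonds form {\it dimers}, one around each
occupied site. The distance between consecutive walls, called a
{\it gap}, is therefore odd. Only the two N\'eel states have no walls,
and every other state is determined by its walls.

The operator $c_x$ creates consecutive walls at $x$ and $x+3$. In terms
of gaps, the moves are
\begin{equation}
(d+3+d')\ \longleftrightarrow\ (d,3,d'),\qquad d,d'=1,3,5,\dots
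\label{move}
\end{equation}
A bubble is the two-level system $(5)\leftrightarrow(1,3,1)$. The bubble
states are those whose gaps can be grouped into the blocks $(1)$, $(5)$
and $(1,3,1)$.

We write $[z^n]f$ for the coefficient of $z^n$ in $f$. We shall often
use a standard fact \cite{fs}: if $f(z)$ counts a family of blocks by
length, then the number of $L$-periodic concatenations of these blocks
on the line is
\begin{equation}
-L\,[z^L]\ln[1-f(z)] .
\label{cyc}
\end{equation}

\section{Hilbert space fragmentation}
\label{sec:hsf}

This section contains the solution of the fragmentation problem. We find
the fragments in Sec.~\ref{sec:class}, their dimensions in
Sec.~\ref{sec:dim}, and the largest dimension in Sec.~\ref{sec:max}.

\subsection{Classification and number of fragments}
\label{sec:class}

Whenever a gap equals $3$ modulo $6$, we may {\it erase} its two walls,
together with their periodic images, by reversing the spins between
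them. Repeated erasure ends either in a N\'eel state or in a
{\it reduced} state, which has $p$ gaps equal to $1$ and $q$ gaps equal
to $5$ modulo $6$. In the second case
\begin{equation}
L=p+5q+6k,\qquad k\ge0 .
\label{pqk}
\end{equation}
The {\it label} of the initial state then consists of $M=p+q$ and the
sequence $\xi_i=x_i\bmod 6$ of surviving wall positions, up to a shift
of the index $i$. In the first case the label is the N\'eel state
reached, the two N\'eel states being identified if $6|L$. We show that
the fragments are as follows.

{\it Each N\'eel label, and each label with $k\ge1$, corresponds to
exactly one fragment. The states with $k=0$ are the bubble states. They
form one fragment, of dimension $2^q$, for each tiling of the ring by
gaps $1$ and $5$.}

We first check that the label does not depend on the order of erasure.
The possible outcomes depend only on the residues of the walls modulo
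$6$. Two erasures with no wall in common commute. Two erasures sharing
one wall act on residues $(\xi,\xi+3,\xi)$, and both leave $\xi$. Two
different erasures share both walls only if two walls remain and $6|L$,
in which case they give the two N\'eel states. Induction on the number
of walls now gives uniqueness. Since $a_x$ is itself an erasure, the
label is conserved.

To connect states with the same label, we combine two moves into
\begin{equation}
(d+6,d')\ \longleftrightarrow\ (d,3,3,d')\ \longleftrightarrow\ (d,d'+6).
\label{slide}
\end{equation}
This passes six units of length from one gap to the next and displaces
the wall between them by six bonds. Any gap equal to $3$ modulo $6$ can
thus be shrunk to $3$ and removed. Hence every state is connected to a
reduced state or a N\'eel state. If $6|L$, the state with gaps $(3,L-3)$
is connected to both N\'eel states.

Now take two reduced states with the same label and $k\ge1$. Equation
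\ref{slide} lets us make their corresponding gaps equal. They then
differ by a translation through a multiple of six. Passing six units
once around the ring displaces every wall by six, so the two states are
connected. For $k=0$, a reduced state has only gaps $1$ and $5$. The
only moves available from it, or from any state so reached, are the
independent flips $(5)\leftrightarrow(1,3,1)$. This completes the
classification.

To count the fragments, let $b_n$ be the number of $n$-periodic tilings
by gaps $1$ and $5$. By Eq.~\ref{cyc}, it is the sum of the $n$th powers
of the roots of $y^5-y^4-1=(y^3-y-1)(y^2-y+1)$. Shrinking every gap to
$1$ or $5$ identifies the labels with $p+5q=n$ with the $n$-periodic
tilings modulo translation by six. These translations form a cyclic
group of order $n/g$, where $g=\gcd(L,6)$. Burnside's lemma gives the
number of fragments as
\begin{equation}
{\mathcal F}_L=b_L+2-\delta_{g,6}
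+\sum_{\substack{n=L-6,\,L-12,\dots\\ n>0}}\ \frac gn
\sum_{r|(n/g)}\phi_E(r)\,b_{n/r}
=\rho^L\,[1+O(1/L)] .
\label{number}
\end{equation}
Here $\phi_E$ is Euler's totient and $\rho\simeq1.3247$ is the real root
of $\rho^3=\rho+1$.

\subsection{Dimensions of the fragments}
\label{sec:dim}

Consider the infinite tree in which three edges, colored $0$, $1$ and
$2$, meet at each vertex. We read a state from left to right, and at a
wall $x$ we step along the edge of color $x\bmod3$. Since gaps are odd,
an erasure is exactly the removal of a step followed by its reverse.

We define a {\it piece} to be a wall followed by a string of walls and
dimers whose walk is closed and avoids the edge of that first wall. Its
length, measured in bonds, is odd. Let $f_1$, $f_3$ and $f_5$ count the
pieces of length $1$, $3$ and $5$ modulo $6$, with weight $z$ per bond
and $\zeta$ per dipole.

After its first wall, a piece consists of dimers and {\it excursions},
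which leave the current vertex and end at the first return to it. An
excursion is a piece of type $3$ followed by a wall. It has weight
$zf_3$ and length $4$ modulo $6$. It may be appended to a piece of type
$1$ or $5$. It may not be appended to one of type $3$, where it would
use the forbidden edge. Removing the last item of a piece gives
\begin{equation}
f_1=z+\zeta z^2f_5,\qquad
f_3=\zeta z^2f_1+zf_3f_5,\qquad
f_5=\zeta z^2f_3+zf_3f_1 .
\label{rec}
\end{equation}
Until Sec.~\ref{sec:mem} we set $\zeta=1$. With $v=z^3f_3$ and
$G=(1+v)/(1-v)$, the solution is
\begin{eqnarray}
f_1&=&zG,\qquad f_5=\frac{G-1}{z},\qquad
z^6=\frac{v(1-3v)}{1+v}=\frac{(G-1)(2-G)}{G(G+1)},\label{sol}\\
v&=&\frac{1-z^6-\sqrt{1-14z^6+z^{12}}}{6}
=z^6+4z^{12}+28z^{18}+244z^{24}+2380z^{30}+\cdots\label{vz}
\end{eqnarray}

For a label that is not of N\'eel type, the walk is a doubly infinite
path without reversals, decorated with closed walks of bounded length.
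We mark the last crossing of each edge of this path. Two forward
crossings of the same edge have the same color and are an even number of
gaps apart. The marked walls therefore have the residues $\xi_i$ of the
label, and they cut the state into pieces of types $1$ and $5$.
Conversely, in any concatenation of such pieces the first walls are the
last crossings. The decomposition is thus unique.

Let $P$ be the least positive integer with $\xi_{i+P}=\xi_i$ for all
$i$; it divides $3M$. We count the pairs formed by a state and a marked
wall in $[0,3L)$ from which the residues read $\xi_0,\xi_1,\dots$. Each
state occurs in $3M/P$ pairs. On the other hand, there are $L/2$
positions for the wall and $[z^L]f_1^pf_5^q$ choices for the pieces that
follow it. A fragment with $k\ge1$ therefore has dimension
\begin{equation}
D=\frac{LP}{6M}\,[z^L]f_1^pf_5^q
=\frac{LP}{6M}\,2^q\,[v^k]\,
\frac{(1-6v-3v^2)(1+v)^{M+k-1}}{(1-v)^{M}(1-3v)^{q+k+1}} .
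\label{dim}
\end{equation}
The second form follows from Lagrange inversion,
$[z^{6n}]F(v)=[v^n]F\,\Phi^n(1-v\Phi'/\Phi)$, with
$\Phi=(1+v)/(1-3v)$, $F=(2v)^q(1+v)^p(1-v)^{-M}$ and $n=k+q$.

For the N\'eel labels we use the fact that a finite tree has one more
vertex than it has edges, a standard device in tree enumeration
\cite{otter}. Let $\theta$ be the automorphism of the tree that adds $L$
to all colors and advances the walk by one period. For a N\'eel state,
$\theta$ fixes the single visited vertex. Undoing erasures changes
neither $\theta$ nor the fact that this vertex is visited. The walk then
returns to it in every period, so the visited vertices and edges fixed
pointwise by $\theta$ form a nonempty finite tree. For all other labels
the walk is unbounded, and no visited vertex is fixed.

A state together with a fixed visited vertex is a periodic concatenation
of dimers and excursions. A state together with a fixed visited edge,
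cut at the crossings of that edge, is a periodic concatenation of pieces
of type $3$. Every such concatenation arises in this way, because it has
an even number of pieces per period when $L$ is even. Subtracting the
two counts, the number of states with a N\'eel label is
\begin{equation}
D_{\rm N}=L\,[z^L]\ln\frac{1-f_3}{1-z^2-zf_3}.
\label{neel}
\end{equation}
These states form one fragment if $6|L$, and two fragments of equal size
otherwise.

We note three checks, none of which is used later. For $L=6$ the
formulas give one fragment of dimension $1$, six of dimension $2$ and
one of dimension $5$, as found in Ref.~\onlinecite{mbss}. For $L=12$
they give $39$ fragments, and
$1+12\cdot2+18\cdot4+24+6\cdot28+33=322$ is the full dimension. For
$L=28$, Eq.~\ref{neel} gives $D_{\rm N}=115926$. These states form
$(115926+170+36+12)/28=4148$ translation orbits, and a similar count of
half rings shows that $102$ of them are reflection symmetric. The
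zero-momentum, inversion-even block thus has dimension
$(4148+102)/2=2125$. This is exactly the largest block found numerically
in Ref.~\onlinecite{mbss}.

\subsection{The largest fragment}
\label{sec:max}

As a function of $z^6$, $v$ has a single dominant singularity, of
square-root type, at $z_c^6=7-4\sqrt3$. There $v=2/\sqrt3-1$ and
$G=(1+\sqrt3)/2$. By singularity analysis \cite{fs}, the nonzero
coefficients of $f_1$, $f_3$ and $f_5$ are of order $n^{-3/2}z_c^{-n}$.
At $z_c$ we have $f_1\simeq0.881$, $f_5\simeq0.568$ and
$z^2+zf_3\simeq0.788$.

In a product of $M$ of these three series, one factor must supply a
degree of at least $L/M$ to the coefficient of $z^L$. That coefficient
is therefore at most $CM(L/M)^{-3/2}z_c^{-L}(0.89)^{M-1}$. Here and
below, $C$ denotes a constant independent of $L$. This bound is summable
over $M$. Using $P\le3M$ in Eq.~\ref{dim}, and dropping the negative
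contribution of $\ln(1-f_3)$ in Eq.~\ref{neel}, we find that these
fragments have dimension at most $CL^{-1/2}z_c^{-L}$. The bubble
fragments, of dimension at most $2^{L/5}$, obey the same bound.

For a lower bound, take $q=0$ and $p\in\{2,4,6\}$ with $p=L$ modulo $6$.
Then $P=6$, and Eq.~\ref{dim} gives $D\ge(L/6)[z^{L-p+1}]f_1$. Up to a
factor bounded above and below by positive constants, we conclude that
\begin{equation}
D_{\max}\asymp L^{-1/2}(2+\sqrt3)^{L/3}.
\label{dmax}
\end{equation}
The largest fragment thus holds an exponentially small fraction of the
Hilbert space, since $(2+\sqrt3)^{1/3}/\varphi\simeq0.959$. When $6|L$
the moves also conserve the density wave $\sum_je^{i\pi j/3}\hat n_j$.
This takes only $O(L^2)$ values, so resolving it does not alter the
conclusion that the fragmentation is strong in the sense of
Ref.~\onlinecite{sala}.

\section{Non-equilibrium dynamics}
\label{sec:dyn}

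We now let $\Delta(t)$ have period $T=2\pi/\omega_D$ and denote the
evolution operator over one period by $U$. Sections \ref{sec:mem} and
\ref{sec:ent} apply to any drive. Section \ref{sec:freeze} concerns the
square pulse.

\subsection{Memory of the dipole number}
\label{sec:mem}

Let $\hat N=\sum_j\hat n_j$ and $\delta N=\hat N-\langle\hat N\rangle$,
where the brackets denote the uniform average over all Fock states. We
study
\begin{equation}
{\mathcal A}_L=\lim_{m_0\to\infty}\frac1{m_0}\sum_{m=1}^{m_0}
\frac{\langle U^{-m}\delta N\,U^m\,\delta N\rangle}
{\langle\delta N^2\rangle}.
\end{equation}
The time average projects $\delta N$ orthogonally onto the operators
that commute with $U$. Projecting onto a subspace of them gives a lower
bound, which is the inequality of Mazur and Suzuki \cite{mazur}. We use
the conserved quantities $M=p+q$ and $\chi=p-q$, both set to zero on the
N\'eel fragments.

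By Eq.~\ref{cyc} and the decomposition into pieces,
\begin{equation}
\sum_{\rm states}\zeta^Ne^{\alpha M+\beta\chi}
=-L[z^L]\ln\left[1-e^{\alpha+\beta}f_1-e^{\alpha-\beta}f_5\right]
+\sum_{\text{N\'eel labels}}\zeta^N .
\label{part}
\end{equation}
At $\zeta=1$ and $\alpha=\beta=0$, the argument of the logarithm
vanishes at $z=1/\varphi<z_c$, where $G=1/2+3/(2\sqrt5)$. The series
$f_1+f_5$ has nonnegative coefficients and a linear term. This zero is
therefore simple, and it is the only one with $|z|\le1/\varphi$.

In a small complex neighborhood of these parameters, the zero continues
to an analytic function $z_0(\zeta,\alpha,\beta)$. The last term of
Eq.~\ref{part} is exponentially smaller there, by Eq.~\ref{dmax}. The
sum thus equals $z_0^{-L}$ with a uniform, exponentially small relative
error. It follows that the means and covariances per site converge to
the derivatives of $-\ln z_0$.

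First let $\alpha=\beta=0$. Counting all states as concatenations of
walls and dimers shows that $z_0+\zeta z_0^2=1$. Combining $f_1+f_5=1$
with the first of Eqs.~\ref{rec} gives $f_{1,5}=(1\pm u)/2$, where
$u=z_0/(2-z_0)=(1+4\zeta)^{-1/2}$. Eliminating $f_3$ from the other two
equations gives $f_5(1-zf_5)=\zeta z^3f_1(\zeta z+f_1)$. We
differentiate this relation and the first of Eqs.~\ref{rec}, and solve
the resulting linear system at $z_0$. The result is
$z\partial_z(f_1+f_5)=(3+u^2)/[u(1+3u^2)]$. With weight $\zeta^N$, the
mean values per site of $N$, $M$ and $\chi$ are therefore
\begin{equation}
\frac{1-u}{2},\qquad \frac{u(1+3u^2)}{3+u^2},\qquad
\frac{u^2(1+3u^2)}{3+u^2}.
\label{means}
\end{equation}
Their covariances with $N$ follow by applying
$\partial_\zeta=-2u^3\partial_u$ at $u=1/\sqrt5$.

Next let $\zeta=1$. We give a piece of length $\lambda$ the probability
$\varphi^{-\lambda}$, and the sign $\sigma=1$ or $-1$ according as its
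type is $1$ or $5$. At $z=1/\varphi$, Eq.~\ref{sol} yields
$z\partial_zG=9/5$ and $(z\partial_z)^2G=378\sqrt5/25$. Hence
\begin{equation}
\overline{\lambda}=2\sqrt5,\qquad \overline{\lambda^2}=73,\qquad
\overline{\sigma}=1/\sqrt5,\qquad \overline{\sigma\lambda}=-4/5 .
\end{equation}
Differentiating
$\overline{e^{\alpha+\beta\sigma}(\varphi z_0)^\lambda}=1$ twice shows
that the covariances per site of $M$ and $\chi$ are
$\overline{X_aX_b}/\overline\lambda$, with $X_M=1-\lambda/(2\sqrt5)$ and
$X_\chi=\sigma-\lambda/10$. Collecting the results,
\begin{equation}
\lim_{L\to\infty}\frac1L\,{\rm Cov}\,(N,M,\sqrt5\,\chi)
=\frac1{40\sqrt5}
\begin{pmatrix}8&-13&-21\\-13&53&81\\-21&81&189\end{pmatrix}.
\end{equation}
The projection of $\delta N$ onto the fluctuations of $M$ and $\chi$ now
gives
\begin{equation}
\liminf_{L\to\infty}{\mathcal A}_L\ \ge\
\frac{189\cdot13^2-2\cdot81\cdot13\cdot21+53\cdot21^2}
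{8\,(53\cdot189-81^2)}=\frac{77}{192}.
\label{mazur}
\end{equation}
At least $40\%$ of the autocorrelation is thus retained at every
frequency and amplitude. The average runs over the entire Hilbert space,
and the bubble states make no contribution to the limit.

\subsection{Entanglement}
\label{sec:ent}

Let $|\psi\rangle$ be any vector in a single fragment. Let $A$ be the
sites $1,\dots,L/2$ and $B$ the rest. We bound the Schmidt rank
${\mathcal R}$ of $|\psi\rangle$ across this cut. At the cost of a
factor of four, we may fix the occupations of the sites $1$ and $L/2+1$.
The walls on the bonds $1,\dots,L/2$ then depend only on $A$, and the
other walls only on $B$.

Erasing as far as possible within each half leaves two sequences of
residues, $\xi_A$ and $\xi_B$. Let $D_A(\xi_A)$ and $D_B(\xi_B)$ count
the corresponding configurations. The matrix of amplitudes splits into
blocks labeled by $(\xi_A,\xi_B)$, each of rank at most $\sqrt{D_AD_B}$.

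Apart from dimers cut by the boundary, a half consists of a string of
dimers and excursions, one piece for each surviving gap, and a final
piece if any wall survives. For fixed $0<z<z_c$, it follows that
$D_A(\xi_A)\le Cz^{-L/2}W(\xi_A)$, and likewise for $B$. Here $W$
contains a factor $f_1(z)$ or $f_5(z)$ for each gap of residue $1$ or
$5$.

Joining $\xi_A$ and $\xi_B$ gives a ring with at most two gaps of
residue $3$. If the block is nonzero, this ring must reduce to the label
of the fragment. We call an erasure {\it regular} if it replaces the gap
residues $(1,3,5)$ or $(5,3,1)$ by $(3)$. Every other erasure lowers the
number of gaps of residue $3$. If we keep erasing at the same place for
as long as possible, the reduction consists of at most two runs of
regular erasures, each followed by one other erasure.

Suppose that there are $n$ regular erasures in total. To recover
$(\xi_A,\xi_B)$ from the label, we specify the places and types of the
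other erasures, the lengths of the runs, and the two cuts. This allows
at most $CL^5$ choices. In addition, each regular erasure can be undone
in two ways. Each regular erasure removes a factor $f_1f_5$, and
$f_1,f_5<1$, so $W(\xi_A)W(\xi_B)\le C(f_1f_5)^n$. Therefore
\begin{equation}
{\mathcal R}\le CL^5z^{-L/2}\sum_{n=0}^{L}(4f_1f_5)^{n/2}.
\end{equation}
We choose $z$ so that $4f_1f_5=4G(G-1)=1$. Then $G=(1+\sqrt2)/2$, which
is below its value at $z_c$, and Eq.~\ref{sol} gives
$z^6=(4\sqrt2-5)/(4\sqrt2+5)$. The half-chain entropy thus obeys
\begin{equation}
S_{L/2}\le\ln{\mathcal R}\le
\frac L{12}\ln\frac{4\sqrt2+5}{4\sqrt2-5}+O(\ln L)
\label{ent}
\end{equation}
uniformly over fragments and states.

This bound holds at all times for every initial Fock state. It also
holds for a complete basis of energy or Floquet eigenstates, chosen
within fragments. The Page value \cite{page} is
$(L/2)\ln\varphi+O(1)$, which is larger by about $0.0084L$. At $L=28$
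this difference is only $0.24$, and Ref.~\onlinecite{mbss} found
mid-spectrum entropies close to the Page value at that size. Equation
\ref{ent} shows that this agreement cannot persist in long chains.

\subsection{Exact freezing}
\label{sec:freeze}

We now take $L\ge8$. Let $\Delta(t)=-\Delta_0$ in the first half of the
period and $+\Delta_0$ in the second, and let
\begin{equation}
\omega_D=\epsilon_0/n,\qquad \epsilon_0=\sqrt{1+9\Delta_0^2/4},\qquad
n=1,2,\dots
\label{freq}
\end{equation}
Up to a constant times $\Delta(t)$, whose effect cancels over a period,
a bubble has the Hamiltonian $\tau^x\pm3\Delta(t)\tau^z/2$. Each half
period multiplies it by $(-1)^n$, so $U=1$ on the bubble sector. This is
the freezing found in Refs.~\onlinecite{mbss,review}. By Eq.~\ref{cyc},
the dimension of that sector grows as $\kappa_0^L$, where
$\kappa_0^5=\kappa_0^4+2$ and $\kappa_0\simeq1.4511$.

To enlarge the frozen space, consider the block of length nine
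\begin{equation}
|{\rm dark}\rangle=\frac{|1,3,5\rangle-|5,3,1\rangle}{\sqrt2}.
\end{equation}
$H_{\rm fr}$ maps each of its two terms to
$|9\rangle+|1,3,1,3,1\rangle$, so it annihilates the block. Measured
from the first wall, the dipoles lie at $3,6,8$ in one term and at
$2,4,7$ in the other. The block is therefore also an eigenstate of $Z$.
Interference of this kind is the source of the flat bands of
Ref.~\onlinecite{mbss}; here we use it at finite density.

Take any concatenation of the blocks $(1)$, $(5)$, $(1,3,1)$ and
$|{\rm dark}\rangle$. Every gap $3$ is interior to a block, so $H(t)$
acts on each block separately, and $U=1$ on the state. Each gap $3$ and
its two neighbors make up one block, so a Fock state occurs in at most
one concatenation. These states are thus orthonormal, and
\begin{equation}
\dim\ker(U-1)\ \ge\ -L[z^L]\ln(1-z-2z^5-z^9)\simeq\kappa^L,\qquad
\kappa^9=(\kappa^4+1)^2,\quad \kappa\simeq1.4717 .
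\label{kappa}
\end{equation}
The bubble sector is an exponentially small part of the frozen space.

The additional states are entangled. For Fock states, we now prove the
following converse.

{\it For each $n$ there is a $\Delta_*(n)$, independent of $L$, with the
following property. For $\Delta_0>\Delta_*(n)$ and the frequency in
Eq.~\ref{freq}, a Fock state is an eigenstate of $U$ only if it is a
bubble state. For given $L$ and $n$, the same is true for all but
finitely many $\Delta_0\ge0$.}

We begin by expanding $U$ in $\varepsilon=1/(3\Delta_0)$. Define
$J^+=\sum_{x\,{\rm even}}c_x+\sum_{x\,{\rm odd}}a_x$ and
$J^-=(J^+)^\dagger$, so that $H_{\rm fr}=J^++J^-$ and
$[Z,J^\pm]=\pm J^\pm$. Let
\begin{equation}
Y=J^+-J^-,\qquad K=[J^+,J^-],\qquad R=K-2Z .
\end{equation}
Then $U=V(\varepsilon)V(-\varepsilon)^{-1}$, where
$V(\varepsilon)=\exp[-i\Theta(Z+\varepsilon H_{\rm fr})]$ and
$\Theta=2\pi n/\sqrt{1+4\varepsilon^2}$. From $[Y,Z]=-H_{\rm fr}$ and
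$[Y,H_{\rm fr}]=2K$ we get
\begin{equation}
e^{\varepsilon Y}\,\Theta(Z+\varepsilon H_{\rm fr})\,e^{-\varepsilon Y}
=2\pi n\left(Z+\varepsilon^2R+\tfrac23\varepsilon^3[Y,K]\right)
+O(\varepsilon^4).
\end{equation}
The operator $R$ commutes with $Z$. The operator $[Y,K]$ changes $Z$ by
$\pm1$, so it averages to zero in first-order perturbation theory about
$2\pi nZ$. Since $e^{-2\pi inZ}$ commutes with $J^\pm$, we find
$V(\varepsilon)=e^{-2\pi inZ}e^{-\varepsilon Y}
(1-2\pi in\varepsilon^2R)e^{\varepsilon Y}+O(\varepsilon^4)$. Hence
\begin{equation}
U=1+4\pi in\,\varepsilon^3\,[Y,R]+O(\varepsilon^4).
\label{uexp}
\end{equation}
In the Fock basis, the matrix elements of $[Y,R]$ and $[H_{\rm fr},R]$
agree up to sign.

We next compute these matrix elements. Moves at distance four or more
commute. Also $c_{x\pm1}c_x=c_{x\pm3}c_x=a_{x\pm2}c_x=0$. Therefore
\begin{equation}
K=\sum_x(-1)^x[c_x,a_x]+K',\qquad
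K'=\sum_x(-1)^x(c_{x+2}a_x+c_xa_{x+2}).
\end{equation}
The first sum is diagonal. A gap $d$ starting at the bond $y$
contributes $(-1)^y\eta(d)$ to it, where $\eta(1)=0$, $\eta(3)=1$ and
$\eta(d)=(d-3)/2$ for $d\ge5$.

To identify the paths that contribute, we note that a closed sequence of
at most six moves uses each position $x$ an even number of times.
Indeed, every spin is flipped an even number of times, so the parities
$e_x$ of the positions obey $e_{x-1}+e_x+e_{x+1}=0$ modulo $2$. A
nonzero solution requires $6|L$ and at least $2L/3\ge8$ moves.

Let $|s'\rangle=a_x|s\rangle$, where the removed gap has neighbors $d$
and $d'$. The diagonal part of $R$ contributes
\begin{equation}
(-1)^x\left[\eta(d+d'+3)-\eta(d)-\eta(d')-1\right]
\label{diag}
\end{equation}
to $\langle s'|[H_{\rm fr},R]|s\rangle$. The bracket equals the number
of entries of $(d,d')$ that are at least $5$. If $s'$ is a N\'eel state,
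then $d=d'=L-3$ and the bracket is replaced by $L/2-\eta(L-3)-1=2$, in
agreement with this rule.

By the parity observation, $H_{\rm fr}K'$ contributes only through
$a_{x\pm2}c_{x\pm2}a_x$. This gives $(-1)^x$ for each entry of $(d,d')$
that is at least $3$. A contribution from $K'H_{\rm fr}$ would have to
end with $c_x$ or $c_{x\pm2}$. This would leave a wall on one of the
bonds $x,\dots,x+3$, where $s'$ has none. Altogether,
\begin{equation}
\langle s'|[H_{\rm fr},R]|s\rangle=(-1)^x[\nu(d)+\nu(d')],\qquad
\nu(1)=0,\quad\nu(3)=1,\quad\nu(d\ge5)=2 .
\label{elem}
\end{equation}
The commutator is anti-Hermitian. It therefore has a nonzero element
along every move, in either direction, other than
$(5)\leftrightarrow(1,3,1)$.

Suppose that $s$ admits only moves of this last kind. Then its gaps are
$1$, $3$ or $5$, and each $3$ lies between two $1$'s. Such a state is a
bubble state unless it contains $(3,1,3)$, with walls at $x$, $x+3$,
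$x+4$ and $x+7$. In that case we take
$|s'\rangle=c_{x+2}a_xa_{x+4}|s\rangle$. We have $K'|s\rangle=0$, while
the two orders of $a_x$ and $a_{x+4}$ give
$\langle s'|K'H_{\rm fr}|s\rangle=2(-1)^x$. The diagonal part of $R$
does not contribute. Thus every Fock state $s$ outside the bubble sector
has a partner $s'\ne s$ with $|\langle s'|[Y,R]|s\rangle|\ge1$.

It remains to make the expansion uniform in $L$. Choose a site where $s$
and $s'$ differ, and let $\Pi$ project onto the occupation that $s'$ has
there. Since $\Pi|s\rangle=0$, Eq.~\ref{uexp} gives
\begin{equation}
F_s(\varepsilon)\equiv\langle s|U^{-1}\Pi\,U|s\rangle
=(4\pi n)^2\varepsilon^6\,\big\|\Pi[Y,R]|s\rangle\big\|^2
+O(\varepsilon^7),
\label{leak}
\end{equation}
and the norm is at least one.

For complex $|\varepsilon|\le1/4$, the operator
$\Theta(Z\pm\varepsilon H_{\rm fr})-2\pi nZ$ is a sum of five-site terms
of norm at most $Cn|\varepsilon|$. We expand $U^{-1}\Pi U$ in these
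terms, using the interaction picture of the on-site operator
$\pm2\pi nZ$, which preserves supports and norms. At order $m$ there are
at most $\prod_{i=0}^{m-1}(5+4i)\le5^mm!$ nonzero nested commutators,
each of norm at most $(2Cn|\varepsilon|)^m$. The ordered integrals over
the two half periods give $2^m/m!$.

It follows that $F_s$ is analytic and bounded in a disk whose radius and
bound do not depend on $L$ or $s$. By Cauchy's estimates, the remainder
in Eq.~\ref{leak} is uniform. Hence $F_s>0$ for all $\Delta_0$ above
some $\Delta_*(n)$, and $s$ is not an eigenstate of $U$. Finally, at
fixed $L$ each $F_s$ is a real-analytic function of $\Delta_0$ that does
not vanish identically. It has finitely many zeros in $[0,\Delta_*]$,
and there are finitely many states $s$. This completes the proof.

\section{Discussion}
\label{sec:disc}

We have determined all Fock-space fragments of $H_{\rm fr}$ on a ring,
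together with their number and their dimensions. The integer $k$ in
Eq.~\ref{pqk} organizes the result. For $k=0$ the pattern of walls is
pinned and one has independent bubbles. A single spare unit of six bonds
lets the whole pattern travel around the ring. Bubble fragments make up
almost all of the fragments, but almost all states lie in the mobile
ones.

The mobile fragments also fail to reach the infinite-temperature state.
They retain a finite memory of the dipole number, and their entanglement
has an extensive deficit. Neither property needs a tuned frequency.
Exact freezing extends to an exponentially larger space than the bubble
sector, although the bubble sector already contains every frozen Fock
state under the conditions of Sec.~\ref{sec:freeze}.

Equations \ref{mazur}, \ref{ent} and \ref{kappa} are bounds, and we have
not shown that they are saturated. In particular, the complete frozen
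subspace, which is tied to the secondary fragmentation of
Ref.~\onlinecite{mbss}, remains to be found. Our results also concern
the minimal model only. The other terms in the Floquet Hamiltonian of
the tilted chain mix the fragments. The conserved quantities $p$ and $q$
can be read from a single site-resolved image, so their decay would give
a direct measure of this mixing.

\end{document}
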